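\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Directed paths of nearly optimal length in digraphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Keevash conjectured that a digraph with girth $g$ and minimum out-degree $\delta$
must have a directed path of length $\Omega(g\delta)$.
They obtained length $2\delta(1-1/g)$ in general, and $\Omega(g\delta/\log\delta)$ for approximately regular digraphs.
We prove their conjecture up to two logarithmic factors: for all $g$ and $\delta$, and with no condition on in-degrees,
there is a directed path of length $\Omega\big(g\delta/(\log\delta\log(g\delta))\big)$.
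We also find a directed path of length $\Omega\big(g\sqrt{\delta/\log\delta}\,\big)$,
which is the better bound when $g$ is very large compared with $\delta$.
\end{abstract}

\section{Introduction}

A greedy argument finds a directed path of length $\delta$ in any digraph with minimum out-degree $\delta$.
Thomass\'e (see \cite{Sul}) conjectured that girth $g$ raises this to $\delta(g-1)$,
which would imply the Caccetta--H\"aggkvist Conjecture.
This was disproved by Bai and Manoussakis \cite{BM} for even $g\ge4$, and by Cheng and Keevash \cite{CK} for all $g\ge 4$.
In their examples the longest path has length $(1+o(1))\lceil g/2\rceil\delta$ as $\delta\to\infty$,
so the predicted order of magnitude may still be correct.

\begin{conjecture}[Cheng and Keevash \cite{CK}]\label{conj}
For some absolute constant $c>0$, girth $g$ and minimum out-degree $\delta$ force a directed path of length at least $cg\delta$.
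\end{conjecture}

The main theorem of \cite{CK} gives length $2\delta(1-1/g)$, with better bounds for small $g$, such as $1.5\delta$ for $g=3$.
Ren, Xue and Yang \cite{RXY} improved the latter to $(2-o(1))\delta$.
Very recently, Cheng and Folz \cite{CF} and Brukhman \cite{Bru} proved that length $2\delta$ is attained whenever $g\ge3$,
which settles the case $g=3$ of Thomass\'e's conjecture.
Cheng and Folz also conjecture that the bound for general $g\geq 3$ is $\lceil g/2\rceil\delta$.
None of these theorems gives more than $2\delta+1$, however large the girth.
Under the extra assumption that all in-degrees are $O(\delta)$,
Cheng and Keevash \cite{CK} used the Local Lemma to obtain length $\Omega(g\delta/\log\delta)$.

Our main result establishes Conjecture \ref{conj} for all digraphs, up to two logarithmic factors.

\begin{theorem}\label{main}
Let $g\ge2$ and $\delta\ge1$. Every digraph $D$ with girth at least $g$ and $\delta^+(D)\ge\delta$
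contains a directed path whose number of vertices is at least
\[
\frac{g\delta}{6\log(e\delta)\log(g\delta)}.
\]
\end{theorem}

This improves on $2\delta$ once $g$ exceeds a constant multiple of $\log^2\delta$.
It gives $\Omega(g\delta/\log^2\delta)$ when $g$ is at most polynomial in $\delta$,
and $g\delta^{1-o(1)}$ when $\log g=\delta^{o(1)}$.
By the examples above, the order of magnitude $g\delta$ cannot be exceeded.

For still larger girth we have a second bound, which is linear in $g$.

\begin{theorem}\label{huge}
There is $c>0$ such that, for all $g,\delta\ge2$, every digraph $D$ with girth at least $g$ and $\delta^+(D)\ge\delta$
contains a directed path of length at least $cg\sqrt{\delta/\log\delta}$.
\end{theorem}

The proof of Theorem \ref{main} is self-contained.
Theorem \ref{huge} relies on the recent polynomial bound in the Directed Grid Theorem \cite{CILNS,FP}.

Both proofs use the idea from \cite{CK} of colouring the vertices at random and collecting about $g$ vertices of each colour.
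Without a bound on in-degrees, the Local Lemma no longer ensures that every vertex has an out-neighbour of every colour.
Instead, we order the vertices so that we can always move backwards, except at a small set of vertices,
and we need the colouring to behave well only along the walks that start in this set.
The ordering is related to maximum cardinality search \cite{TY}.
It is built from a closure operation that was recently applied to a splitting problem of Alon in \cite{Split}.
In Section \ref{sec:huge} we also use the contraction of arcs whose ends have no common in-neighbour,
due to Thomassen \cite{Tho} (see also Alon \cite{Alon}),
and we grow a path backwards from its last vertex, as Bollob\'as and Scott \cite{BS} do for weighted digraphs.

\subsection{Notation}

Digraphs are finite, with no loops or parallel arcs, and $2$-cycles are allowed.
All walks, paths and cycles are directed, and we often identify a path or cycle with its vertex set.
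The \emph{length} of a walk counts its arcs, and $\ell(D)$ is the length of a longest path in $D$.
We write $N^+(v)$ for the set of out-neighbours of $v$, put $d^+(v,X)=|N^+(v)\cap X|$,
and denote the minimum out-degree by $\delta^+(D)$.
A nonempty vertex set is \emph{strong} if it induces a strongly connected digraph.
A \emph{sink component} is a strong component that no arc leaves; every nonempty digraph has one.
Logarithms are natural.

\section{The key lemma}

In this section we state a decomposition lemma and deduce Theorem \ref{main} from it.
Let $X\subseteq V(D)$. We call $X$ \emph{$t$-closed} if $d^+(v,X)\le t$ for every $v\notin X$.
A set $Y\supseteq X$ is a \emph{$t$-extension} of $X$ if it can be built from $X$ by adding vertices one at a time,
each with at least $t$ out-neighbours in the set built so far.

\begin{lemma}\label{key}
Let $D$ be a strongly connected digraph in which every out-degree equals $\delta\ge1$.
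Then there are integers $0=t_0<t_1<\dots<t_m=\delta$,
sets $\emptyset=X_0\subset X_1\subset\dots\subset X_m=V(D)$
and cycles $C_i\subseteq X_{i+1}\setminus X_i$ such that, for $0\le i<m$,
\begin{enumerate}
\item[(i)] $X_i$ is $t_i$-closed;
\item[(ii)] $d^+(v,X_i)=t_i$ for every $v\in C_i$;
\item[(iii)] $X_{i+1}$ is a $t_{i+1}$-extension of $X_i\cup C_i$.
\end{enumerate}
\end{lemma}

We will find one path that visits all the cycles $C_i$, which is long if $m$ is large.
If $m$ is small then the gaps $t_{i+1}-t_i$ are large on average, and these gaps leave room for a random colouring.

\begin{proof}[Proof of Theorem \ref{main}]
After deleting arcs and passing to a sink component, we may assume that $D$ is strongly connected with all out-degrees equal to $\delta$.
We may also assume that every path has at most $g\delta$ vertices.
Apply Lemma \ref{key}. We call $V_i=X_{i+1}\setminus X_i$ the $i$th \emph{level}, and put $S=C_0\cup\dots\cup C_{m-1}$.

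Order $V(D)$ by listing the levels $V_0,\dots,V_{m-1}$ in turn.
Within $V_i$, list $C_i$ first, and then the other vertices in the order in which they are added in (iii). Thus
\begin{equation}\label{back}
\text{every $v\in V_i\setminus S$ has at least $t_{i+1}$ out-neighbours that precede it.}
\end{equation}

\begin{claim}\label{descent}
Some path contains all of $S$. In particular, $mg\le|S|\le g\delta$.
\end{claim}
\begin{proof}
By \eqref{back} and (i), each vertex of $V_i\setminus S$ has an earlier out-neighbour in $V_i$.
So from any vertex of $V_i$ we can move within $V_i$ until we first meet $C_i$, and then visit all of $C_i$ in cyclic order.
If $i\ge1$, the vertex where we finish has $t_i$ out-neighbours in $X_i$ by (ii), and at most $t_{i-1}$ in $X_{i-1}$ by (i).
Hence it has an out-neighbour in $V_{i-1}$.
Starting in $V_{m-1}$ and passing through the levels in decreasing order gives the required path.
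\end{proof}

Put
\[
Z=\log(e\delta),\qquad M=3Z\log(g\delta),
\]
and note that $M\ge1$.
A \emph{colour} is an integer $a\ge0$ such that $[aM,(a+1)M]\subseteq[t_j,t_{j+1}]$ for some $j$, which we denote by $j(a)$.
The function $j$ is non-decreasing. Let $k\le\delta$ be the number of colours.
There are $\floor{\delta/M}$ intervals $[aM,(a+1)M]$ inside $[0,\delta]$,
and each of $t_1,\dots,t_{m-1}$ is interior to at most one of them. Therefore
\begin{equation}\label{count}
k+m\ge\floor{\delta/M}+1>\delta/M.
\end{equation}
We will find a path with $kg$ vertices, so we may assume $k\ge1$.

Colour the vertices independently at random. A vertex of $V_i$ receives each colour $a$ with $j(a)\le i$ with probability
\[
p_a(i)=\frac{M}{Z(t_{i+1}-aM)},
\]
and otherwise remains uncoloured.
This is well defined: for these colours the numbers $(t_{i+1}-aM)/M$ are at least $1$ and differ from one another by at least $1$,
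so $\sum_a p_a(i)\le Z^{-1}\sum_{r=1}^{\delta}1/r\le1$.

For $v\in S$ let $O(v)=N^+(v)$, and for $v\notin S$ let $O(v)$ be the set of out-neighbours of $v$ that precede $v$.

\begin{claim}\label{option}
If $a$ is a colour and $v\notin X_{j(a)}$, then the probability that no vertex of $O(v)$ has colour $a$ is at most $(g\delta)^{-3}$.
\end{claim}
\begin{proof}
Write $j=j(a)$. If $v\in S$ let $i=m-1$, and otherwise let $i$ be such that $v\in V_i$.
In both cases $i\ge j$, $O(v)\subseteq X_{i+1}$ and $|O(v)|\ge t_{i+1}$.
By (i), at most $t_j\le aM$ vertices of $O(v)$ lie in $X_j$.
So at least $t_{i+1}-aM$ of them lie in $V_j\cup\dots\cup V_i$, and each of these has colour $a$ with probability at least $p_a(i)$.
The probability in question is therefore at most
$\exp(-(t_{i+1}-aM)p_a(i))=e^{-M/Z}=(g\delta)^{-3}$.
\end{proof}

Let $a_1\ge a_2\ge\dots\ge a_{kg}$ be the sequence in which each colour appears exactly $g$ times.
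For $1\le p\le kg$ and $z\in S\setminus X_{j(a_p)}$, define the \emph{$(z,p)$-run} as follows.
Set $u_{p-1}=z$. For $q=p,p+1,\dots$, let $u_q$ be the \emph{last} vertex of $O(u_{q-1})$, in our order, that has colour $a_q$.
If there is no such vertex, the run \emph{fails at $q$}.
Otherwise, the run stops if $u_q\in S$ or $q=kg$, and continues if not.

\begin{claim}\label{runs}
With positive probability, no run fails.
\end{claim}
\begin{proof}
Fix $z$, $p$ and $q\ge p$. We show that the $(z,p)$-run fails at $q$ with probability at most $(g\delta)^{-3}$.
For $q=p$ this is Claim \ref{option}, so let $q>p$.
For $u\notin S$, let $E_u$ be the event that the run reaches $u_{q-1}=u$.
On this event none of $u_p,\dots,u_{q-1}$ is in $S$, so each of them after $u_p$ precedes the one before it.
Given $u_{r-1}$, whether a particular vertex is chosen as $u_r$ depends only on the colours of that vertex and of later vertices.
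Hence $E_u$ is determined by the colours of $u$ and the vertices after $u$, and so is independent of the colours on $O(u)$.
If $E_u$ has positive probability then $u$ can receive the colour $a_{q-1}\ge a_q$, so $u\notin X_{j(a_q)}$.
By Claim \ref{option}, the run fails at $q$ with probability at most $(g\delta)^{-3}$ conditional on $E_u$.
Summing over the disjoint events $E_u$ gives the required bound.

By Claim \ref{descent}, the number of triples $(z,p,q)$ is at most $|S|\binom{kg+1}{2}<(g\delta)^3$,
so the union bound proves the claim.
\end{proof}

Fix a colouring in which no run fails, and follow the $(z,1)$-run for some $z\in C_{m-1}$.
Whenever a run stops at $u_q\in S$ with $q<kg$, continue with the $(u_q,q+1)$-run.
This run is defined, because $u_q$ has colour $a_q\ge a_{q+1}$.
We obtain a walk $u_1u_2\cdots u_{kg}$ in which $u_q$ has colour $a_q$ for every $q$.
If $u_q=u_r$ with $q<r$, then $a_q=a_r$, so $r-q<g$, which contradicts the girth condition.
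Thus the walk is a path.

Together with Claim \ref{descent} and \eqref{count}, this shows that $D$ has a path with at least
$g\max\{k,m\}\ge g\delta/(2M)$ vertices, as required.
\end{proof}

\section{Proof of the key lemma}

Write $V=V(D)$, and say that $X\subseteq V$ is \emph{$t$-spreading} if $V$ is a $t$-extension of $X$.
We use three immediate facts.
A superset of a $t$-spreading set is $t$-spreading.
If $X\ne V$ is $t$-spreading, then $d^+(v,X)\ge t$ for some $v\notin X$.
A maximal $(t+1)$-extension of any set is $t$-closed.

We construct $t_i<\delta$, $X_i$ and a cycle $C_i\subseteq V\setminus X_i$ inductively, so that (i) and (ii) hold and
\begin{equation}\label{spread}
X_i\cup C_i\text{ is $(t_i+1)$-spreading.}
\end{equation}
To begin, take $t_0=0$, $X_0=\emptyset$ and any cycle $C_0$. Then \eqref{spread} holds by strong connectivity.

Given $t_i$, $X_i$ and $C_i$, put $X=X_i\cup C_i$,
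and let $t=t_{i+1}$ be the largest integer $t\le\delta$ for which $X$ is $t$-spreading.
By \eqref{spread} we have $t>t_i$.
If $t=\delta$, we finish with $m=i+1$ and $X_m=V$, which satisfies (iii).

Suppose that $t<\delta$, so that $X$ is not $(t+1)$-spreading.
A maximal $(t+1)$-extension of $X$ is then a $t$-closed $t$-extension of $X$ different from $V$.
Let $X_{i+1}$ be maximal under inclusion among all $t$-closed $t$-extensions of $X$ different from $V$, and put
\[
T=\{v\notin X_{i+1}: d^+(v,X_{i+1})=t\}.
\]
As $X_{i+1}$ is both $t$-spreading and $t$-closed, $T$ is nonempty.

\begin{claim}\label{front}
For every $x\in T$, the set $X_{i+1}\cup\{x\}$ is $(t+1)$-spreading, and $x$ has an in-neighbour in $T$.
\end{claim}
\begin{proof}
A maximal $(t+1)$-extension of $X_{i+1}\cup\{x\}$ is a $t$-closed $t$-extension of $X$ that properly contains $X_{i+1}$.
By the choice of $X_{i+1}$ it equals $V$, which proves the first assertion.
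Since $x$ has $\delta>t$ out-neighbours, $X_{i+1}\cup\{x\}\ne V$.
So some vertex $y$ outside this set has at least $t+1$ out-neighbours in it.
As $X_{i+1}$ is $t$-closed, $y\in T$ and $yx$ is an arc.
\end{proof}

By Claim \ref{front}, $D[T]$ contains a cycle $C_{i+1}$, and $X_{i+1}\cup C_{i+1}$ is $(t+1)$-spreading.
Thus (iii) holds for $i$, while (i), (ii) and \eqref{spread} hold for $i+1$.
The integers $t_i$ increase strictly, so the construction terminates, and Lemma \ref{key} follows. \qed

\section{Long directed paths for very large girth}\label{sec:huge}

We now prove Theorem \ref{huge}. Throughout this section, $D$ is a fixed digraph with girth at least $g\ge2$.
We first recall two results about directed tree-width, whose definition we will not need.

A \emph{haven of order $w$} assigns to every set $Y$ of fewer than $w$ vertices a strong component $\beta(Y)$ of $D-Y$,
so that $\beta(Y)\subseteq\beta(Y')$ whenever $Y'\subseteq Y$.

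\begin{theorem}[Johnson, Robertson, Seymour and Thomas \cite{JRST}]\label{haven}
A digraph with a haven of order $w$ has directed tree-width at least $w-1$.
\end{theorem}

A \emph{butterfly minor} is obtained by deleting vertices and arcs,
and by contracting arcs $uv$ such that $uv$ is the only arc leaving $u$ or the only arc entering $v$.
The \emph{cylindrical grid of order $k$} consists of $k$ disjoint cycles $C_1,\dots,C_k$ and $2k$ disjoint paths, each of which meets every cycle exactly once.
The paths occur in the same cyclic order on every cycle, and run alternately through $C_1,\dots,C_k$ and through $C_k,\dots,C_1$.
The Directed Grid Theorem is due to Kawarabayashi and Kreutzer \cite{KK}.
The following polynomial version is \cite[Theorem 1.1]{CILNS}; a second proof, with a smaller exponent, is given in \cite[Theorem 1]{FP}.

\begin{theorem}\label{grid}
There is a positive integer $K$ such that, for every $k\ge2$, every digraph of directed tree-width at least $k^K$
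has the cylindrical grid of order $k$ as a butterfly minor.
\end{theorem}

Call a weighting of the arcs of a digraph by non-negative numbers \emph{admissible}
if every cycle has weight at least $g$ and every path has weight at most $\ell(D)$.

\begin{lemma}\label{minor}
Every butterfly minor of $D$ has an admissible weighting.
\end{lemma}
\begin{proof}
Unit weights are admissible for $D$, and deletions preserve admissibility.
When we contract an arc $uv$ that is the only arc leaving $u$, we add its weight to every arc entering $u$.
A path or cycle of the contracted digraph then corresponds to a path or cycle of the same weight before the contraction:
insert $uv$ after any arc that enters $u$.
If $uv$ is the only arc entering $v$, we add its weight to every arc leaving $v$ and argue symmetrically.
\end{proof}

\begin{lemma}\label{hit}
Suppose that $\ell(D)<g\delta$. If $\mathcal B$ is a family of pairwise intersecting strong sets,
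then some set of at most $(2\delta)^K$ vertices meets every member of $\mathcal B$.
\end{lemma}
\begin{proof}
Suppose not. For every set $Y$ of at most $(2\delta)^K$ vertices, some member of $\mathcal B$ avoids $Y$,
and all such members lie in one strong component $\beta(Y)$ of $D-Y$.
This defines a haven of order $(2\delta)^K+1$.
By Theorems \ref{haven} and \ref{grid} and Lemma \ref{minor}, the cylindrical grid of order $2\delta$ has an admissible weighting.

Take two of its paths that run through $C_1,\dots,C_{2\delta}$ in this order, meeting $C_i$ in $x_i$ and $y_i$ respectively.
Form a path by following $C_1$ from $x_1$ to $y_1$, moving to $y_2$, following $C_2$ to $x_2$, moving to $x_3$, and so on.
Form a second path by exchanging the roles of $x$ and $y$.
These two paths together contain every arc of every $C_i$, so one of them has weight at least $g\delta$, a contradiction.
\end{proof}

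The next lemma finds a long path when all cycles of a subdigraph with large out-degrees pass through a small set.

\begin{lemma}\label{fvs}
Let $F$ be a nonempty subdigraph of $D$ in which every out-degree equals $s\ge2$, and let $S\subseteq V(F)$ be such that $F-S$ is acyclic.
If a positive integer $k$ satisfies $2k(s+1)|S|e^{-(s-1)/(2k)}<1$, then $\ell(D)\ge(k-1)g$.
\end{lemma}
\begin{proof}
Suppose that some $v\notin S$ has no in-neighbour in $S$. If $v$ has no in-neighbour at all, delete it.
Otherwise, take an ordering of $F-S$ in which all arcs go forwards, and let $u$ be the first in-neighbour of $v$.
Then $vu$ is not an arc, and $u$ and $v$ have no common in-neighbour.
Delete the other arcs leaving $u$, and contract $uv$.
In either case all out-degrees remain $s$, and $S$ still meets every cycle.
Repeating this, we reach a butterfly minor $F'$ of $D$ in which every vertex outside $S$ has an in-neighbour in $S$.
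Thus $|V(F')|\le(s+1)|S|$.

Give $F'$ an admissible weighting.
At each vertex, call the $\floor{s/2}$ lightest out-arcs \emph{light} and the others \emph{heavy}, breaking ties arbitrarily.
Assign the vertices of $F'$ independently and uniformly to $k$ classes.
By the union bound and our assumption on $k$, with positive probability every vertex has both a light arc and a heavy arc into every class.

Fix such a partition and start in the first class.
In class $i<k$, follow light arcs within the class until the next such arc would return to a vertex already visited.
That arc would close a cycle, which has weight at least $g$.
In its place, take a heavy arc into class $i+1$; this has at least the same weight.
We gain weight at least $g$ for each $i<k$, so we obtain a path of weight at least $(k-1)g$.
\end{proof}

A \emph{$d$-core} is a strong set $H$ with $\delta^+(D[H])\ge d$.
By taking a sink component, every nonempty set that induces minimum out-degree at least $d$ contains a $d$-core.
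Our last lemma shows that two disjoint cores allow us to extend a path backwards by $g/2$ while keeping one of them.

\begin{lemma}\label{two}
Let $H$ be a $d$-core with $d\ge2$, and let $r\in H$.
There is a $(d-1)$-core $W\subseteq H\setminus\{r\}$ with the following property.
If $B_1,B_2\subseteq W$ are disjoint strong sets, then for some $i\in\{1,2\}$ there is a path in $D[H]$ of length at least $g/2$
that starts in $B_i$, has no other vertex in $B_i$, and ends at $r$.
\end{lemma}
\begin{proof}
Consider pairs $(U,W)$ of disjoint subsets of $H$ such that
\begin{itemize}
\item $r\in U$, and every vertex of $U$ has a path to $r$ in $D[U]$;
\item $W$ is strong, and each of its vertices has at most one out-neighbour in $U$ and none in $H\setminus(U\cup W)$.
\end{itemize}
One such pair consists of $\{r\}$ and a sink component of $D[H]-r$.
Choose a pair with $|W|$ minimum. Then $W$ is a $(d-1)$-core, so $|W|\ge2$.
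Let $T$ be the set of vertices of $W$ with an out-neighbour in $U$, which is nonempty because $H$ is strong.
If some $x\in T$ had no in-neighbour in $T$, then $U\cup\{x\}$ and a sink component of $D[W]-x$ would contradict our choice.
Hence $D[T]$ contains a cycle $C$.

Any path in $D[W]$ that ends on $C$ can be continued through $U$ to $r$.
So it suffices to find a path in $D[W]$ of length at least $g/2$ that ends on $C$ and, for some $i$, meets $B_i$ exactly in its first vertex.
If some $B_i$ is disjoint from $C$, we take a shortest path in $D[W]$ from $B_i$ to $C$, and then visit all of $C$.

Now suppose that both sets meet $C$.
Choose $x\in B_1\cap C$ and $b\in B_2\cap C$ such that the subpath $Q$ of $C$ from $x$ to $b$ has no inner vertex in $B_1\cup B_2$.
Let $a$ be the first vertex of $B_2$ encountered on moving backwards along $C$ from $x$.
Let $R$ be the portion of $C$ from $a$ through $x$ to $b$, which is all of $C$ if $a=b$, and let $\lambda$ be its length.
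No inner vertex of $R$ lies in $B_2$.

If $\lambda\ge g/2+1$, then $R$ without its last arc is the required path, with $i=2$.
Otherwise $\lambda<g/2+1\le g$, so $a\ne b$.
Take a path $R'$ from $b$ to $a$ in $D[B_2]$.
Since $R$ and $R'$ form a cycle, $R'$ has length at least $g-\lambda>g/2-1$.
Then $Q$ followed by $R'$ is the required path, with $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{huge}]
As $D$ contains a cycle, $\ell(D)\ge g-1\ge g/2$. By decreasing $c$, we may therefore assume that $\delta$ is large.
We may also assume that $\ell(D)<g\delta$. Put $s=\lceil\sqrt{\delta\log\delta}\,\rceil$.

Fix a $\delta$-core $H_0$ and a vertex $r_0\in H_0$.
Let $i\ge0$ be maximum subject to the following conditions:
$\delta-is\ge2$, and there are a $(\delta-is)$-core $H$ and a path $P$ of length at least $ig/2$ that meets $H$ exactly in its first vertex $r$.
The value $i=0$ is allowed, with $H=H_0$ and $P=r_0$. Write $d=\delta-is$.
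If $d<s+2$, then $i\ge\delta/s-2$, so $P$ has length $\Omega(g\sqrt{\delta/\log\delta})$.

Suppose that $d\ge s+2$, and let $W$ be the $(d-1)$-core given by Lemma \ref{two} for $H$ and $r$.
If $W$ contained two disjoint $(d-s)$-cores, then prepending the path from Lemma \ref{two} to $P$ would contradict the maximality of $i$.
So the $(d-s)$-cores in $W$ pairwise intersect.
By Lemma \ref{hit}, some $S\subseteq W$ with $|S|\le(2\delta)^K$ meets all of them.

It follows that we can remove the vertices of $W\setminus S$ one at a time so that each, when removed,
has at most $d-s-1$ out-neighbours among the remaining vertices of $W\setminus S$.
Each therefore has at least $s$ out-neighbours that lie in $S$ or were removed earlier. Keep $s$ of the corresponding arcs.
At each vertex of $S$, keep any $s$ arcs into $W$.
This gives a subdigraph $F$ with all out-degrees equal to $s$ in which $F-S$ is acyclic.

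Let $k=\floor{s/((4K+16)\log\delta)}$. For large $\delta$ we have
\[
2k(s+1)|S|\le\delta^{K+3}\qquad\text{and}\qquad\frac{s-1}{2k}\ge(K+4)\log\delta.
\]
Lemma \ref{fvs} now gives $\ell(D)\ge(k-1)g=\Omega(g\sqrt{\delta/\log\delta})$.
\end{proof}

\section{Concluding remarks}

We have not proved Conjecture \ref{conj}, nor the sharper conjecture of Cheng and Folz.
The two logarithms in Theorem \ref{main} have different sources.
The factor $\log(e\delta)$ is a harmonic sum, which arises because a level must be shared with the colours of all lower levels.
The factor $\log(g\delta)$ pays for the union bound over the runs.
It is the second factor that weakens the theorem for very large $g$,
and Theorem \ref{huge} is the stronger result when $\log g$ is much larger than $\sqrt{\delta/\log\delta}$.
A natural next step would be to prove that $\ell(D)\ge g\delta^{1-o(1)}$ as $\delta\to\infty$, uniformly in $g$.

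\end{document}
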